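\documentclass[oneside,leqno,12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\bO{\mathbb{O}}
\def\P{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cFl{\mathcal{F}\ell}
\def\bF{\mathbf{F}}
\def\gb{\mathfrak{b}}
\def\gc{\mathfrak{c}}
\def\la{\langle}
\def\ra{\rangle}
\def\ov{\overline}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\title{Generalized flags and arbitrary homogeneous spaces of classical ind--groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dimitrov and Penkov realized $G/P$ as an ind--variety of generalized flags when $G$ is a
classical ind--group and $P$ is a splitting parabolic subgroup. We remove the splitting
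hypothesis. We introduce a notion of commensurability which applies to every generalized flag
and to every taut couple of generalized flags, and show that the commensurability classes are
homogeneous ind--varieties. This yields a flag realization of $G/P$ for all parabolic
subgroups. We then prove that $G/H$ is an ind--variety for every closed subgroup $H$ of $G$,
and that it is fibred over an ind--variety of flags with affine fibres. Finally, $G/H$ is
proper if and only if $H$ is a splitting parabolic subgroup. The existence of $G/H$ is a
special property of $G$: it fails for some locally reductive ind--groups.

Key words (2020 MSC): Primary 14M15, 14M17, Secondary 22E65, 17B65.
\end{abstract}

\section*{Introduction}

Three facts describe the place of flag varieties among the homogeneous spaces of a classical
algebraic group $G$. The quotient by a parabolic subgroup is a variety of flags. The quotient by
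any closed subgroup is a variety, fibred over a flag variety with affine fibres. The quotient
is proper only if the subgroup is parabolic. This paper establishes analogs of all three facts
for $GL(\infty)$, $SL(\infty)$, $SO(\infty)$ and $Sp(\infty)$.

The starting point is the main theorem of Dimitrov and Penkov \cite{DP1}. It identifies $G/P$
with an ind--variety of generalized flags, provided that $P$ is {\it splitting}, i.e. meets the
terms of some standard exhaustion of $G$ in parabolic subgroups. These ind--varieties have been
studied extensively, see \cite{IP}, \cite{FP1}, \cite{PT}. Quotients of other locally reductive
ind--groups are considered in \cite{DPW} and \cite{FP2}, again under the assumption that they are
exhausted by finite dimensional flag varieties. However, a subgroup containing a maximal locally
solvable connected subgroup need not be splitting. General parabolic subalgebras were classified
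by Dan-Cohen and Penkov \cite{DCP} in terms of taut couples of generalized flags. The
corresponding subgroups appear in \cite{DCPW}, where $G/P$ is regarded as an ind--manifold;
for quotients of direct limit Lie groups as manifolds see also \cite{G}. To our knowledge,
neither a geometric description of these spaces nor the existence of $G/H$ as an ind--variety for
general $H$ has been obtained.

Two difficulties arise outside the splitting case. First, the natural maps
$G_n/H_n\to G_{n+1}/H_{n+1}$ are only locally closed immersions, and the closure of a given
orbit could a priori keep growing. Second, the usual commensurability of subspaces is too coarse:
two non--closed subspaces, one in the natural module and one in the conatural module, may have an
additional invariant, which is a regularized pairing of their equations.

Our main results are the following. Theorem \ref{T1} realizes $G/P$ as a commensurability class
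whenever $P$ is the stabilizer of an arbitrary generalized flag or of an arbitrary taut couple.
Adding determinant lines, we obtain a realization of $G/P$ for every parabolic subgroup.
Theorem \ref{T2} states that $G/H$ is an ind--variety for every closed subgroup $H$, connected or
not, and that it has affine fibres over the ind--variety of a taut couple. Theorem \ref{T3} is a
converse to the theorem of \cite{DP1}: the homogeneous spaces constructed there are the only
proper ones. No assumption is made here that the space is exhausted by proper orbits.

Example 2 shows that Theorem \ref{T2} does not extend to all locally reductive ind--groups.
We do not know whether Theorem \ref{T3} has an analog in that generality.

\medskip
\noindent
{\bf Conventions}
\newline
The field $k$ is algebraically closed of characteristic $0$. Varieties are reduced and separated,
but may be reducible. Vector spaces are of at most countable dimension. For an algebraic group
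$S$, we denote by $S^0$ its identity component and by $R_u(S)$ its unipotent radical. A
{\it chain} is a set of subspaces totally ordered by inclusion, and a {\it gap} of a chain is a
pair $F'\subset F''$ of consecutive members.

\section{Preliminaries}\label{S1}

As in \cite{DP1}, an {\it ind--variety} is the union of a sequence of varieties connected by
closed immersions. It is {\it proper}, or {\it affine}, if all these varieties are. Two sequences
are {\it cofinal} if each term of either one is a subvariety of a term of the other.

Let $\la\,,\ra:V\times W\to k$ be a non--degenerate pairing of countable dimensional spaces. We
consider the {\it linear case}, with no further structure, and the {\it form case}, where $W=V$
and the pairing is symmetric or skew--symmetric. In the linear case a basis of $V$ is
{\it admissible} if its dual system spans $W$; such bases exist by \cite{M}. In the form case a
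basis is admissible if it consists of mutually orthogonal hyperbolic pairs and at most one
further vector, orthogonal to them. Fix an admissible basis $E$ and exhaust it by finite
subsets, keeping hyperbolic pairs together. This gives decompositions
$$
V=V_n\oplus V_n^c,\qquad W=W_n\oplus W_n^c,\qquad V_n^c=W_n^\perp,\qquad W_n^c=V_n^\perp,
$$
where $V_n$ and $W_n$ are finite dimensional and dual to each other.

We regard $v\otimes y\in V\otimes W$ as the operator $z\mapsto\la z,y\ra v$ on $V$, and write
$a^*$ for the adjoint on $W$ of an operator $a$. Let $G_n$ be $GL(V_n)$ in the linear case, and the
isometry group of $V_n$ in the form case, acting trivially on $V_n^c$. Then $G=\bigcup G_n$ is
$GL(\infty)$, $O(\infty)$ or $Sp(\infty)$, and $g\in G$ acts on $W$ by $(g^*)^{-1}$. Other admissible
bases give cofinal exhaustions of the same group. We put $G^1=\{g\in G\mid\det g=1\}$, and let $G'$
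stand for either $G$ or $G^1$. For a subgroup $H\subset G$ we put $H_n=H\cap G_n$. The subgroup is
{\it closed} if all $H_n$ are closed.

The {\it closure} of a subspace $F\subset V$ is $\ov F=F^{\perp\perp}=\bigcap_n(F+V_n^c)$, and $F$ is
{\it dense} in $\ov F$. As each element of $V\otimes W$ vanishes on some $V_n^c$, we have
\begin{equation}\label{dense}
a\ov F=aF\qquad\text{for all }a\in V\otimes W.
\end{equation}
The same holds in $W$.

A {\it generalized flag} is a chain in which every member belongs to a gap, and every nonzero
vector lies in $F''\setminus F'$ for some gap. It is {\it compatible} with a basis if its members
are spanned by basis vectors. In the form case it is {\it isotropic} if $\perp$ is an involution
on it. Any chain containing $0$ and $V$ determines a generalized flag with the same stabilizer: its
gaps consist of the union of the members not containing $v$ and the intersection of the members
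containing $v$, for $v\ne0$ \cite{DP1}. The {\it splitting parabolic subgroups} are the stabilizers
of the generalized flags, isotropic in the form case, which are compatible with some admissible
basis.

Let $H\subset G'$ be a closed subgroup. For $m\ge n$, the variety $G'_n/H_n$ is a $G'_n$--orbit in
$G'_m/H_m$. Let $Y_{n,m}$ be its closure. We say that {\it $G'/H$ is an ind--variety} if, for each
$n$, the variety $Y_{n,m}$ is independent of $m$ for large $m$. The stable values then form a
sequence of closed immersions cofinal with the sequence $G'_n/H_n$. Conversely, the existence of
such a sequence implies that the $Y_{n,m}$ stabilize. The resulting ind--variety does not depend
on $E$.

We will use two groups of standard facts about a linear algebraic group $S$ and a closed subgroup
$T$. Let $\K$ be the algebraically closed field of Puiseux series in $t$ over $k$, and let $\bO$ be
its valuation ring. A $\K$--point of a variety {\it converges} if it is an $\bO$--point, and its
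{\it limit} is then its value at $t=0$.

\smallskip
\noindent
(A) The closure in $S/T$ of the orbit of a closed subgroup $S_1$ through $T$ consists of the
limits of the convergent points $gT$ with $g\in S_1(\K)$. The map $S(\bO)\to(S/T)(\bO)$ is onto, by
smoothness and Hensel's lemma. Hence $gT$ converges if and only if $g\in S(\bO)T(\K)$.

\smallskip
\noindent
(B) Homogeneous spaces of unipotent groups are affine, and orbits of unipotent groups on affine
varieties are closed. If $N\subset S$ is a closed normal unipotent subgroup, then $S/T\to S/NT$ is
an affine morphism. If $R_u(T)\subset R_u(S)$, then $S/T$ is affine, since $S/R_u(S)T$ is a
quotient of a reductive group by a reductive subgroup.

\section{Couples of chains and commensurability}\label{S2}

A {\it couple} $\bF=(\cF,\cD)$ consists of a chain $\cF$ in $V$ and a chain $\cD$ in $W$ such that,
for all $F\in\cF$ and $D\in\cD$,
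\begin{equation}\label{couple}
\text{either}\quad\la F,D\ra=0,\qquad\text{or}\quad D^\perp\subset F\ \text{ and }\ F^\perp\subset D.
\end{equation}
Equivalently, $F^\perp$ is comparable with $D$ and $D^\perp$ is comparable with $F$. In the form case
we require that $\cD=\cF$. Let $P_\bF$ be the stabilizer of $\bF$ in $G$. It preserves each member of
$\cF$ and of $\cD$, because $g$ and $g^{-1}$ are polynomials in each other for $g\in G$.

In the linear case, every generalized flag in $V$ is a couple, with $\cD$ empty. In the form case,
every isotropic generalized flag is a couple. Following \cite{DCP}, a pair of generalized flags
in $V$ and $W$ is called {\it taut} if $\ov{F'}\in\{F',F''\}$ for each gap of either flag, and if the
orthogonals of the members of either flag are preserved by the stabilizer of the other flag in
$V\otimes W$. In this situation each such orthogonal is zero, the whole space, or a union of members
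of the other flag \cite[Section 3]{DCP}. Hence taut couples satisfy (\ref{couple}).

Order the disjoint union $I=\cF\sqcup\cD$ as follows. The chain $\cF$ is ordered by inclusion and
$\cD$ by reverse inclusion. We put $F<D$ if $\la F,D\ra=0$, and $D<F$ otherwise. There are no cycles
of length three, so this is a total order. For a fixed $n$, define subspaces
$A_i\subset B_i$ of $V_n$ by
$$
\begin{array}{ll}
A_F=F\cap V_n,\quad & B_F=(F+V_n^c)\cap V_n=(F^\perp\cap W_n)^\perp\cap V_n,\\[1mm]
A_D=D^\perp\cap V_n,\quad & B_D=(D\cap W_n)^\perp\cap V_n,
\end{array}
$$
and put $C_i=B_i/A_i$. The space $C_F$ is the intersection of the images of $V_n$ and $V_n^c$ in $V/F$.
Likewise, the dual space $C_D^*$ is the intersection of the images of $W_n$ and $W_n^c$ in $W/D$. Thus
\begin{equation}\label{germ}
C_F=\frac{(F+V_n)\cap V_n^c}{F\cap V_n^c},\qquad C_D^*=\frac{(D+W_n)\cap W_n^c}{D\cap W_n^c}.
\end{equation}
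Let $c_n\in V_n\otimes W_n$ be the identity operator of $V_n$, and let $c_n(F,D)$ be its image in
$(V/F)\otimes(W/D)$.

\begin{proposition}\label{P1}
The subspaces $A_i$ and $B_i$ increase with $i\in I$, so that there are transition maps $C_i\to C_j$
for $i<j$. If $D<F$, then $c_n(F,D)$ lies in $C_F\otimes C_D^*$ and equals the transition map
$C_D\to C_F$.
\end{proposition}

\begin{pf}
Monotonicity on $\cF$ and on $\cD$ is clear. If $F<D$, then $F\subset D^\perp$ and $D\subset F^\perp$,
whence $A_F\subset A_D$ and $B_F\subset B_D$. If $D<F$, then (\ref{couple}) gives the opposite
inclusions. Finally, $c_n(F,D)$ lies in $(V_n/A_F)\otimes(W_n/(D\cap W_n))=\Hom(B_D,V_n/A_F)$, and it is
the natural map $B_D\to V_n/A_F$. For $D<F$ this map kills $A_D$ and takes values in $B_F/A_F$.
\end{pf}

We call a couple $\tilde\bF=(\tilde\cF,\tilde\cD)$ {\it $n$--commensurable} with $\bF$ if there is an
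isomorphism of ordered sets $\cF\sqcup\cD\to\tilde\cF\sqcup\tilde\cD$, given by bijections
$F\mapsto\tilde F$ and $D\mapsto\tilde D$ which coincide in the form case, such that
\begin{itemize}
\item[(i)] $\tilde F+V_n=F+V_n$, \ $\tilde F\cap V_n^c=F\cap V_n^c$, \ $\dim(\tilde F\cap V_n)=\dim(F\cap V_n)$;
\item[(ii)] $\tilde D+W_n=D+W_n$, \ $\tilde D\cap W_n^c=D\cap W_n^c$, \ $\dim(\tilde D\cap W_n)=\dim(D\cap W_n)$;
\item[(iii)] $c_n(\tilde F,\tilde D)=c_n(F,D)$ whenever $\la F,D\ra\ne0$.
\end{itemize}
Condition (iii) makes sense because, by (i), (ii) and Proposition \ref{P1}, both sides lie in
$(V_n^c/(F\cap V_n^c))\otimes(W_n^c/(D\cap W_n^c))$. We denote by $X_n$ the set of couples
$n$--commensurable with $\bF$, and put
$$
\cFl(\bF)=\bigcup\nolimits_n X_n .
$$

Suppose that $\cF$ is a generalized flag compatible with $E$, and that $\cD$ is empty in the linear case.
Then all $C_F$ vanish, (iii) holds automatically, and $X_n$ is the variety of flags, or isotropic
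flags, of a given type in $V_n$. So in this case $\cFl(\bF)$ is the set $\cFl(\cF,E)$, or
$\cFl(\cF,w,E)$, of \cite{DP1}, with the same exhaustion.

\begin{proposition}\label{P2}
Let $A_i\subset B_i$ and $\tilde A_i\subset\tilde B_i$ be increasing families of subspaces of a finite
dimensional space $U$, indexed by a totally ordered set, with $\dim A_i=\dim\tilde A_i$. Let
$\delta_i:B_i/A_i\to\tilde B_i/\tilde A_i$ be isomorphisms commuting with the transition maps. Then
there is $g\in GL(U)$ with $gA_i=\tilde A_i$ and $gB_i=\tilde B_i$ which induces all $\delta_i$.
\end{proposition}

\begin{pf}
Only finitely many quadruples $(A_i,B_i,\tilde A_i,\tilde B_i)$ occur, and indices with the same
quadruple have the same $\delta_i$. So we may assume that the indices are $1,\dots,r$, and put
$B_0=\tilde B_0=0$. Suppose that $g:B_{i-1}\to\tilde B_{i-1}$ has been constructed. Let
$\tilde p:\tilde B_i\to\tilde B_i/\tilde A_i$ be the projection, and let $p:B_i\to\tilde B_i/\tilde A_i$
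be the projection followed by $\delta_i$. By hypothesis $\tilde pg=p$ on $B_{i-1}$. In particular, $g$
maps $B_{i-1}\cap A_i$ onto $\tilde B_{i-1}\cap\tilde A_i$. Since $\dim A_i=\dim\tilde A_i$, it extends
to an isomorphism $B_{i-1}+A_i\to\tilde B_{i-1}+\tilde A_i$ taking $A_i$ to $\tilde A_i$. On a
complement of $B_{i-1}+A_i$ in $B_i$, define $g$ to be any lift of $p$ through $\tilde p$. The
resulting map $B_i\to\tilde B_i$ is bijective on $A_i$ and induces $\delta_i$, so it is an isomorphism.
After the last step, extend $g$ to an automorphism of $U$.
\end{pf}

\begin{proposition}\label{P3}
The set $X_n$ is the orbit $G_n\bF$.
\end{proposition}

\begin{pf}
The group $G_n$ fixes $c_n$, and fixes $V_n^c$ and $W_n^c$ pointwise. Hence $G_n\bF\subset X_n$.

Let $\tilde\bF\in X_n$. By (i), (ii) and (\ref{germ}), we have identifications
$\delta_i:C_i\to\tilde C_i$, and $\dim A_i=\dim\tilde A_i$ for all $i$. We check that the $\delta_i$
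commute with the transition maps. For two members of the same chain this is clear from (\ref{germ}).
For $D<F$ it is condition (iii). For $F<D$, the transition map is the pairing $C_F\times C_D^*\to k$
computed on representatives $u\in V_n$ and $y\in W_n$. If $u'\in V_n^c$ and $y'\in W_n^c$ represent the same
classes, then
$$
0=\la u-u',y-y'\ra=\la u,y\ra+\la u',y'\ra .
$$
So this pairing depends only on the data in (\ref{germ}), and it is the same for both couples.

Let $g\in GL(V_n)$ be given by Proposition \ref{P2}, and extend it by the identity on $V_n^c$. The
space $F$ consists of the differences $u-u'$, where $u\in B_F$ and $u'\in(F+V_n)\cap V_n^c$ have the same
class in $C_F$. Therefore $gF=\tilde F$. Passing to annihilators in $W_n$, we obtain in the same way
$(g^*)^{-1}D=\tilde D$. This settles the linear case.

In the form case we have found $g$ with $gF=\tilde F=(g^*)^{-1}F$ for all $F\in\cF$. We correct it by
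a well--known square root argument, cf. \cite{MWZ}. The self--adjoint operator $s=g^*g$ preserves all
$F$ and is the identity on $V_n^c$. Choose a polynomial $f$ with $f(s)^2=s$ and $f(1)=1$. Then $f(s)$
is self--adjoint, lies in $GL(V_n)$, and preserves all $F$. Hence $h=gf(s)^{-1}$ satisfies $h^*h=1$ and
$h\bF=\tilde\bF$.
\end{pf}

\section{Ind--varieties of couples as homogeneous ind--spaces}\label{S3}

We first embed $\cFl(\bF)$ in a proper ind--variety. Let $Z_n$ be the set of families of subspaces
$(\tilde F)_{F\in\cF}$, $(\tilde D)_{D\in\cD}$, weakly increasing in $F$ and in $D$, such that
$$
F\cap V_n^c\subset\tilde F\subset F+V_n,\qquad \dim\tilde F/(F\cap V_n^c)=\dim F/(F\cap V_n^c),
$$
and such that the analogous conditions hold for each $\tilde D$ in $W$. In what follows we write out
only the conditions for $\cF$. The subspace $\tilde F$ is a point of a Grassmannian of the finite
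dimensional space
$$
(F+V_n)/(F\cap V_n^c)=V_n\oplus C_F .
$$
The condition $\tilde F_1\subset\tilde F_2$, for $F_1\subset F_2$, is an incidence condition with respect
to the natural map $V_n\oplus C_{F_1}\to V_n\oplus C_{F_2}$. If $F_1$ and $F_2$ have the same $A$ and the
same $B$, this map is an isomorphism, and $\tilde F_1$, $\tilde F_2$ determine each other. Only finitely
many pairs $(A_F,B_F)$ occur. Hence $Z_n$ is a closed subvariety of a finite product of Grassmannians,
and $G_n$ acts on it algebraically. The inclusions $Z_n\subset Z_{n+1}$ are closed immersions, as they
come from closed immersions of Grassmannians. Thus $Z=\bigcup Z_n$ is a proper ind--variety containing
$\cFl(\bF)$.

\begin{theorem}\label{T1}
Let $\bF$ be any couple, and let $P=P_\bF$.

\noindent
{\rm (i)} The set $\cFl(\bF)$ is a locally closed ind--subvariety of $Z$. The quotient $G/P$ is an
ind--variety, and $gP\mapsto g\bF$ is an isomorphism $G/P\cong\cFl(\bF)$.

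\noindent
{\rm (ii)} If $P\not\subset G^1$, then $G^1/(P\cap G^1)\cong\cFl(\bF)$. If $P\subset G^1$, then
$g\bF\mapsto\det g$ is a regular function on $\cFl(\bF)$, and $G^1/P$ is isomorphic to its fibre over $1$.
\end{theorem}

\begin{pf}
Write $X=\cFl(\bF)$. By Proposition \ref{P3}, $X_m$ is an orbit in $Z_m$. It is therefore locally closed
and isomorphic to $G_m/P_m$. We claim that, for each $n$,
\begin{equation}\label{bound}
X\cap Z_n\subset X_s\qquad\text{for some }s\ge n.
\end{equation}

Let $Z_m^\circ\subset Z_m$ be defined by the first two equalities in conditions (i) and (ii) of
$m$--commensurability. These say that the subspace of $V_m\oplus C_F$ given by $\tilde F$ projects onto
$C_F$ and injectively to $V_m$, and similarly for $\tilde D$. So $Z_m^\circ$ is open in $Z_m$. The
equalities of dimensions in (i) and (ii) hold on it automatically, and $Z_m^\circ\subset Z_{m+1}^\circ$.

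A point of $X\cap Z_m^\circ$ satisfies (iii) at some level $l\ge m$. As $c_l-c_m\in V_m^c\otimes W_m^c$, the
tensors $c_m(\tilde F,\tilde D)-c_m(F,D)$ and $c_l(\tilde F,\tilde D)-c_l(F,D)$ are equal in
$(V_m^c/(F\cap V_m^c))\otimes(W_m^c/(D\cap W_m^c))$. So (iii) holds at level $m$, and
$X\cap Z_m^\circ=X_m$. For $m\ge n$, the sets $Z_n\cap Z_m^\circ$ form an increasing sequence of open
subsets of $Z_n$. This sequence stabilizes, which proves (\ref{bound}).

Consequently $X\cap Z_n=X_s\cap Z_n$ is locally closed in $Z_n$, and closed in $X_m$ for all $m\ge s$. The
varieties $X\cap Z_n$ form a sequence of closed immersions cofinal with the orbits $X_n\cong G_n/P_n$.
This proves (i).

In the linear case $P_n$ is an open subset of an affine space, so it is connected, and $\det P_n$ is
either trivial or $k^\times$. In the form case $\det G\subset\{\pm1\}$. Hence, if $P\not\subset G^1$, then
$G_n=G_n^1P_n$ for large $n$. If $P\subset G^1$, then $\det$ descends to each $G_n/P_n$, with fibre
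$G_n^1/P_n$ over $1$. This proves (ii).
\end{pf}

The second alternative in (ii) occurs already for splitting subgroups. For instance, in the
orthogonal case $\cFl(\bF)$ has two components if some member of $\cF$ satisfies $F=F^\perp$.

\medskip
\noindent
{\bf Example 1.} Consider the linear case, with dual bases $e_i$ and $e_i^*$. Define linear forms
$\lambda$ on $V$ and $\mu$ on $W$ by $\lambda(e_i)=\mu(e_i^*)=1$ for all $i$. The hyperplanes
$F=\ker\lambda$ and $D=\ker\mu$ are dense.

\noindent
(i) Let $\cF=\{0\subset F\subset V\}$ and let $\cD$ be empty. This flag is compatible with no admissible
basis. The ind--variety $\cFl(\bF)$ consists of the hyperplanes $\ker(\lambda+y)$, $y\in W$, so it is an
affine ind--space. The orbit $X_n$ is the complement of a point in $W_n$, and it is not closed in $X_{n+1}$.

\noindent
(ii) Adding the flag $\cD=\{0\subset D\subset W\}$ gives a taut couple. Conditions (i) and (ii) allow,
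for large $n$, any pair $\ker(\lambda+y)$, $\ker(\mu+v)$ with $y\in W$ and $v\in V$. Condition (iii) reads
$\sum_{i\le n}(1+v_i)(1+y_i)=n$, where $v_i$ and $y_i$ are the coordinates. Hence $\cFl(\bF)$ is the
affine quadric
$$
\lambda(v)+\mu(y)+\la v,y\ra=0
$$
in $V\oplus W$. In particular, condition (iii) cannot be omitted.

\medskip
We now turn to general parabolic subgroups, taking $k=\C$ as in \cite{DCP} and \cite{DCPW}. Let $\bF$ be
a taut couple. Let $\Gamma$ be the set of gaps $F'\subset F''$ of $\cF$ such that $F'$ is closed,
$F''/F'$ is infinite dimensional, and, in the form case, $F''$ is isotropic. The determinants on the
quotients $F''/F'$ define a surjection $\chi$ from $P_\bF$ onto the ind--torus
$T=\bigoplus_\Gamma k^\times$. By \cite[Section 2]{DCPW}, the parabolic subgroups are obtained from the
stabilizers of taut couples by conditions on these determinants. That is, they are of the form
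$P\cap G'$, where $P=\chi^{-1}(T')$ for a closed subgroup $T'\subset T$.

For $\tilde\bF\in X_n$ and a gap in $\Gamma$, consider the line
$$
\Hom\Bigl(\det\frac{F''}{F'+(F''\cap V_n^c)},\ \det\frac{\tilde F''}{\tilde F'+(\tilde F''\cap V_n^c)}\Bigr).
$$
It does not depend on $n$. Indeed, passing from $n$ to $m>n$ extends both finite dimensional quotients by
the same space $(F''\cap V_n^c)/((F'\cap V_n^c)+(F''\cap V_m^c))$. For all but finitely many gaps both
quotients vanish, and the line is canonically trivial. A {\it volume} on $\tilde\bF$ is a choice of a
nonzero vector in each of these lines, equal to $1$ for all but finitely many gaps. Couples with a volume
form a principal $T$--bundle $\widehat{\cFl}(\bF)$ over $\cFl(\bF)$. Each $g\in G$ defines a volume on
$g\bF$, and for $g\in P_\bF$ this volume is $\chi(g)$. Hence the bundle is the one associated with $\chi$,
and Theorem \ref{T1} gives
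$$
G/P\cong\widehat{\cFl}(\bF)/T' .
$$
The space $G^1/(P\cap G^1)$ is the fibre over $1$ of the determinant map $G/P\to\det G/\det P$. This
realizes the quotients by all parabolic subgroups.

\section{The couple attached to a subgroup}\label{S4}

The field $k$ is again as in the Conventions. Let $H$ be a subgroup of $G$. The following construction
is the group version of one in \cite{DCP}. Choose a maximal chain $\cK$ of closed $H$--stable subspaces
of $V$. In the form case, take it maximal among such chains which are stable under $\perp$. By
maximality, $\cK$ contains $0$ and $V$, as well as the intersection and the closure of the union of any
subchain.

For a gap $\gamma=(K'\subset K'')$ of $\cK$, the spaces $K''/K'$ and $K'^\perp/K''^\perp$ are in
non--degenerate duality. Let $F_\gamma/K'$ and $D_\gamma/K''^\perp$ be their socles as $H$--modules. Put
$$
\cF=\cK\cup\{F_\gamma\},\qquad\cD=\cK^\perp\cup\{D_\gamma\},\qquad
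M=\bigoplus_\gamma F_\gamma/K',\qquad M_*=\bigoplus_\gamma D_\gamma/K''^\perp .
$$

\begin{proposition}\label{P4}
For every gap, $F_\gamma$ is dense in $K''$ and $D_\gamma$ is dense in $K'^\perp$. The pair
$\bF=(\cF,\cD)$ is a couple, and the generalized flags it determines form a taut couple. The group
$P=P_\bF$ contains $H$, and every element of $P$ which acts trivially on $M$ is unipotent.
\end{proposition}

\begin{pf}
Let $\gb\subset V\otimes W$ be the span of the operators $h-1$, $h\in H$, and put $F_0=K'+\gb K''$. By
(\ref{dense}), $F_0$ lies in every dense $H$--stable subspace of $K''$ containing $K'$.

Suppose first that we are in the linear case, or that $K''\ne K'^\perp$. By maximality, no closed
$H$--stable subspace lies strictly between $K'$ and $K''$. So every $H$--stable subspace $U$ with
$K'\subsetneq U\subset K''$ is dense in $K''$ and contains $F_0$. If $F_0\ne K'$, then $F_0/K'$ is simple
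and $F_0$ is dense. If $F_0=K'$, then $H$ acts trivially on $K''/K'$, and $F_\gamma=K''$.

Suppose now that we are in the form case and $K''=K'^\perp$. By maximality, no isotropic $H$--stable
subspace contains $K'$ properly. If $U$ is $H$--stable and $K'\subset U\subset K''$, it follows that
$(U+U^\perp)^\perp=U^\perp\cap\ov U=K'$. Thus $U\cap U^\perp=K'$, and $U+U^\perp$ is dense in $K''$, so it
contains $F_0$. Hence every submodule of $F_0/K'$ has a complement, and $F_0/K'$ is semisimple. Moreover,
$H$ acts trivially on $F_0^\perp/K'$, since $\la(h-1)F_0^\perp,K''\ra=\la F_0^\perp,(h^{-1}-1)K''\ra=0$.
So $F_\gamma$ contains the dense subspace $F_0+F_0^\perp$.

The statement about $D_\gamma$ follows by symmetry. Now $\cF^\perp\subset\cD$ and $\cD^\perp\subset\cF$, so
$\bF$ is a couple. Clearly $H\subset P$.

Let $v\in V$ be nonzero. Let $K''$ be the smallest member of $\cK$ containing $v$, and let $U$ be the union
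of the members not containing $v$. Either $\ov U=K''$, or $U$ is closed and $\gamma=(U\subset K'')$ is a gap
of $\cK$. Therefore the gaps of the generalized flag determined by $\cF$ have one of the forms
$U\subset\ov U$, $K'\subset F_\gamma$, $F_\gamma\subset K''$. The same holds for $\cD$. The orthogonals of
all these subspaces lie in $\cK^\perp$, respectively in $\cK$. So the two generalized flags form a taut couple.

Finally, suppose that $pv=\alpha v$ with $p\in P$ and $\alpha\ne1$. Then $v\in(p-1)K''$. If $\ov U=K''$,
then (\ref{dense}) gives $v\in(p-1)U\subset U$, which is absurd. So $\gamma=(U\subset K'')$ is a gap, and
$v\in(p-1)F_\gamma\subset F_\gamma$. Thus $\alpha$ is an eigenvalue of $p$ on $M$.
\end{pf}

By density, $M$ and $M_*$ are in non--degenerate duality. Choose dual bases in them, and let
$M_r$, $M_{*r}$ and $L=\bigcup L_r$, $L_r=GL(M_r)$, be defined as in Section \ref{S1}. These sequences are
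stationary if $\dim M<\infty$. For $p\in P_n$, the operator $p-1$ maps $M$ into the finite dimensional space
$\bigoplus_\gamma(F_\gamma\cap V_n)/(K'\cap V_n)$, and a similar statement holds for $M_*$. So the action on
$M$ defines a homomorphism of ind--groups
$$
\pi:P\to L .
$$
Its kernel consists of unipotent elements, and $\pi(H)$ acts semisimply on $M$ and on $M_*$.

\begin{proposition}\label{P5}
Let $T$ be a subgroup of $L$ which acts semisimply on $M$ and $M_*$. For each $r$ there is a finite subset
$\Sigma\subset T$ with the following property. If $l\ge r$ and $T'$ is a closed subgroup of $L_l$ with
$\Sigma\subset T'\subset T$, then the closure of $L_rT'/T'$ in $L_l/T'$ is affine.
\end{proposition}

\begin{pf}
Let $\cA$ be the algebra of operators on $M$ spanned by $T$, and let $\gb$ be the span of $T-1$. By
semisimplicity, $M=\gb M+M^T$ and $M_*=\gb^*M_*+M_*^T$, where the superscript $T$ denotes invariants.
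Choose a finite dimensional $\gb_0\subset\gb$ with
\begin{equation}\label{b0}
M_r\subset\gb_0M+M^T,\qquad M_{*r}\subset\gb_0^*M_*+M_*^T .
\end{equation}
The space $\gc=\gb_0\cA\gb_0$ is finite dimensional, as it lies in $\gb_0M\otimes\gb_0^*M_*$.

For a subgroup $T'$ of some $T\cap L_l$, let $\cA(T')$ be its span, a finite dimensional algebra, and let
$J(T')$ be the radical of $\cA(T')$. Among the finitely generated subgroups $T_0\subset T$ with
$\gb_0+\gc\subset\cA(T_0)$, choose one for which $\dim(J(T_0)\cap\gc)$ is minimal. Let $\Sigma$ be a finite
set generating $T_0$. If $T'\supset T_0$, then $J(T')\cap\cA(T_0)$ is a nilpotent ideal of $\cA(T_0)$, so
$$
J(T')\cap\gc\subset J(T_0)\cap\gc .
$$
For finitely generated $T'$ this is an equality, by minimality. Hence, for $z\in J(T_0)\cap\gc$, all elements
of $\cA z$ are nilpotent. Such a $z$ annihilates every simple $\cA$--module, and therefore $z=0$.

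Now let $T'$ be as in the statement, and put $J=J(T')$. Then $\gb_0J\gb_0\subset J\cap\gc=0$. Also $J$
annihilates $M^T$, and $J^*$ annihilates $M_*^T$. By (\ref{b0}), we get $\la JM_r,M_{*r}\ra=0$. Put
$U=\cA(T')M_r$. Then $JU=JM_r$ is fixed pointwise by $L_r$.

Refine the flag $0\subset JU\subset U\subset M_l$ by $T'$--composition series of $JU$ and of $M_l/U$, and
let $S\subset L_l$ be the stabilizer of the refined flag. Each member of this flag lies in $JU$ or contains
$M_r$, so $L_r\subset S$. The successive quotients are semisimple $T'$--modules, so $T'\subset S$ and
$R_u(T')\subset R_u(S)$. By (B), $S/T'$ is affine. It is closed in $L_l/T'$ and contains $L_rT'/T'$.
\end{pf}

\section{Arbitrary homogeneous ind--spaces}\label{S5}

\begin{theorem}\label{T2}
For every closed subgroup $H$ of $G'$, the quotient $G'/H$ is an ind--variety. Moreover, there is a taut
couple $\bF$ with $H\subset P_\bF$ such that the fibres of the morphism
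$$
G'/H\to\cFl(\bF),\qquad gH\mapsto g\bF,
$$
are affine ind--varieties.
\end{theorem}

\begin{pf}
Since $G^1_m/H_m$ is closed in $G_m/H_m$ when $H\subset G^1$, it is enough to treat $G'=G$. Let $\bF$, $P$ and
$\pi:P\to L$ be as in Section \ref{S4}. By Theorem \ref{T1}, replacing $\bF$ by the taut couple it determines
changes neither $P$ nor the ind--variety $\cFl(\bF)$. Put $N=\ker\pi$ and $T=\pi(H)$, and let $x$ be the base
point of $G/H$.

\smallskip
{\it Step 1: the quotient of $L$ by $T$.} We do not use that $T$ is closed. Choose
$j(1)<j(2)<\cdots$ so that $T_l=\pi(H_{j(l)})\cap L_l$ has the largest dimension among the groups
$\pi(H_j)\cap L_l$. The groups $T_l$ increase, and every $\pi(H_j)$ lies in one of them. For $l'\ge l$ the map
$L_l/T_l\to L_{l'}/T_{l'}$ has finite fibres.

Fix $r$, and let $\Omega_l$ be the closure of $L_rT_l/T_l$ in $L_l/T_l$. By Proposition \ref{P5}, $\Omega_l$ is
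affine for large $l$. An affine variety with a dense orbit of the reductive group $L_r$ has only constant
invariants. So it has a unique closed orbit, which is the unique orbit of minimal dimension. Let $d_l$ be
this dimension for $\Omega_l$. The maps $\Omega_l\to\Omega_{l'}$ are dominant and quasi--finite, so $d_l$ does not
increase. Fix $l\ge r$ such that $\Omega_{l'}$ is affine and $d_{l'}=d_l$ for all $l'\ge l$.

We claim that $\Omega_l\to\Omega_{l'}$ is finite. The argument is that of Luna \cite{L}. Let $\Omega$ be the
spectrum of the integral closure of $k[\Omega_{l'}]$ in $k[\Omega_l]$. It is an affine $L_r$--variety, finite over
$\Omega_{l'}$, and by Zariski's main theorem it contains $\Omega_l$ as a dense open subset. Its orbits have
dimension at least $d_{l'}=d_l$. Hence the closed orbit of $\Omega_l$ is the unique closed orbit of $\Omega$. The
closed invariant set $\Omega\setminus\Omega_l$ then contains no closed orbit, and so it is empty. This proves the
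claim. By (A) and the valuative criterion of properness, we conclude that
\begin{equation}\label{red}
L_r(\K)\cap L_{l'}(\bO)T_{l'}(\K)\subset L_l(\bO)T_l(\K)\qquad\text{for all }l'\ge l.
\end{equation}

\smallskip
{\it Step 2: the quotient of $P$ by $H$.} Fix $s$, and choose $r$ with $\pi(P_s)\subset L_r$. Let $l$ be as in
Step 1, and put $j=\max(s,j(l))$. We show that, if $p\in P_s(\K)$ and $px$ converges in $G_m/H_m$ for some
$m\ge j$, then its limit lies in $P_jx$.

The subvariety $P_m/H_m$ is closed in $G_m/H_m$, so $p\in P_m(\bO)H_m(\K)$. By (\ref{red}), we have
$\pi(p)\in L_l(\bO)T_l(\K)$. Since $\K$ is algebraically closed, $T_l(\K)\subset\pi(H_j(\K))$. So there is
$h\in H_j(\K)$ with $\pi(ph)\in L_l(\bO)$. The group $\pi(P_j)$ is closed, hence $\pi(ph)$ is an $\bO$--point of
it. By (A), this point lifts to some $q\in P_j(\bO)$. Thus $ph=qu$ with $u\in N_j(\K)$, and $ux=q^{-1}px$
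converges in $P_m/H_m$.

The group $N_m$ is unipotent and normal in $P_m$. Its orbit $N_mx$ is a fibre of $P_m/H_m\to P_m/N_mH_m$, so it is
closed in $P_m/H_m$. By (B), this orbit is affine, and $N_jx$ is closed in it. Hence the limit of $ux$ lies in
$N_jx$, and the limit of $px=qux$ lies in $P_jx$.

\smallskip
{\it Step 3: the quotient of $G$ by $H$.} Fix $n$. Let $s$ be as in (\ref{bound}), and let $j$ be as in Step 2.
Suppose that $g\in G_n(\K)$ and that $gx$ converges in $G_m/H_m$, where $m\ge j$. Then $g\bF$ converges in $X_m$,
and its limit lies in $\cFl(\bF)\cap Z_n\subset X_s$. So it converges in $X_s=G_s/P_s$, and $g=g_1p$ with
$g_1\in G_s(\bO)$ and $p\in P_s(\K)$. Now $px=g_1^{-1}gx$ converges, and by Step 2 the limit of $gx$ lies in $G_jx$.
By (A), this shows that $Y_{n,m}\subset G_j/H_j$, that is, $Y_{n,m}=Y_{n,j}$ for all $m\ge j$. Therefore $G/H$ is
an ind--variety.

\smallskip
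{\it Step 4: the fibres.} All fibres are isomorphic to $P/H$. Since $G_mx\cap Px=P_mx$, this ind--variety is
exhausted by the closures of the orbits $P_sx$. Fix $s$, choose $r$ with $\pi(P_s)\subset L_r$, and let $\Sigma$ be
given by Proposition \ref{P5}. Take $m$ so large that $\Sigma\subset\pi(H_m)$ and that the closure of $P_sx$ lies in
$P_m/H_m$. Take $l\ge r$ with $\pi(P_m)\subset L_l$. The morphism
$$
P_m/H_m\to P_m/N_mH_m=\pi(P_m)/\pi(H_m)\hookrightarrow L_l/\pi(H_m)
$$
is affine by (B). It maps the closure of $P_sx$ into the closure of the $L_r$--orbit of the base point, which is
affine by Proposition \ref{P5}. So the closure of $P_sx$ is affine.
\end{pf}

\noindent
{\bf Example 2.} We construct a union $Q=\bigcup Q^m$ of connected reductive groups, and a closed subgroup $H$,
such that $Q/H$ is not an ind--variety in the sense of Section \ref{S1}. Start with $U_0^1=U_1^1=U_2^1=k$ and put
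$$
U_0^{m+1}=U_0^m\otimes U_1^m,\qquad U_1^{m+1}=(U_1^m\otimes U_1^m)\oplus(U_0^m\otimes U_2^m),\qquad
U_2^{m+1}=U_0^m\otimes U_2^m .
$$
The group $Q^m=(\prod_iGL(U_i^m))/k^\times$ acts faithfully and transitively on the set
$O^m\subset\P(\bigoplus_iU_i^m)$ of points $[v_0:v_1:v_2]$ with all $v_i\ne0$. The map
$$
O^m\to O^{m+1},\qquad[v_0:v_1:v_2]\mapsto[v_0\otimes v_1:(v_1\otimes v_1,\,v_0\otimes v_2):v_0\otimes v_2],
$$
is injective. It is equivariant for the natural homomorphism $Q^m\to Q^{m+1}$, which is therefore injective as well.
Let $H\subset Q$ be the stabilizer of $[1:1:1]\in O^1$, so that $Q^m/(H\cap Q^m)=O^m$.

A $\K$--point of $O^m$ converges if and only if $v_0$, $v_1$, $v_2$ have the same order in $t$. Up to a common shift,
the above map transforms the orders $(0,1,j)$ into $(0,1,j-1)$ if $j\ge2$, and into $(0,0,0)$ if $j=1$. So the point
$[1:t:t^j]$ of $O^1(\K)$ converges in $O^{j+1}$, but not in $O^j$. Hence the closures of $O^1$ in the varieties $O^m$
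increase strictly.

\section{Properness and projectivity}\label{S6}

In this section $G'$ is one of the groups $GL(\infty)$, $SL(\infty)$, $SO(\infty)$, $Sp(\infty)$, and $H$ is a closed
subgroup of $G'$.

\begin{proposition}\label{P6}
If $G'/H$ is proper, then every $H$--stable subspace of $V$ or of $W$ is closed.
\end{proposition}

\begin{pf}
By symmetry it is enough to consider an $H$--stable subspace $F\subset V$. Let $Q$ be the stabilizer of $\ov F$ in
$G'$. It is a closed subgroup containing $H$. By (\ref{dense}), $H$ acts trivially on $\ov F/F$. Hence, for $f\in F$
and a linear form $\xi$ on $\ov F/F$, the formula $qH\mapsto\xi(q^{-1}f)$ defines a regular function on each $Q_m/H_m$.
For large $m$, the closure of $Q_n^0H/H$ in $Q_m/H_m$ is proper and irreducible. So the function is constant on it, and
its value is $\xi(f)=0$. Thus all groups $Q_n^0$ preserve $F$. Consequently, every element of the Lie algebra of $G'$
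which preserves $\ov F$ also preserves $F$.

Suppose that there is $v\in\ov F\setminus F$. In the linear case, choose $f\in F$ and $y\in W$ with $\la f,y\ra=1$ and
$\la v,y\ra=0$. The traceless operator $v\otimes y$ preserves $\ov F$ and sends $f$ to $v$, a contradiction. In the form
case, choose $f\in F$ and $y\in V$ with $\la f,y\ra=1$, taking $y\in F$ if $F$ is not isotropic. The operator
$$
a:z\mapsto\la z,y\ra v-\la v,z\ra y
$$
belongs to the Lie algebra of $G'$. For $z\in\ov F$ its second term lies in $F$; indeed, either $y\in F$, or $\ov F$ is
isotropic and this term vanishes. So $a$ preserves $\ov F$, while $af\in v+F$. This is again a contradiction.
\end{pf}

The next proposition is proved by Mackey's back and forth method \cite{M}. A condition of this kind characterizes the
splitting Borel subalgebras of $\mathfrak{gl}(\infty)$ in \cite{DP2}.

\begin{proposition}\label{P7}
Let $\cK$ be a chain of closed subspaces of $V$, stable under $\perp$ in the form case. Assume that every nonzero vector
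of $V$ lies in $K''\setminus K'$ for some gap of $\cK$, and that the same holds for $W$ and $\cK^\perp$. Then there is an
admissible basis $E'$ such that each member of $\cK$ is spanned by a subset of $E'$.
\end{proposition}

\begin{pf}
We construct mutually orthogonal idempotents of rank one in $V\otimes W$, each preserving $\cK$. Let $e$ be the sum of
those already constructed. Given $v_0\in V\setminus eV$, put $v=(1-e)v_0$, and let $K'\subset K''$ be the gap with
$v\in K''\setminus K'$. As $K'$ is closed, there is $y\in K'^\perp$ with $\la v,y\ra=1$. Replacing $y$ by $(1-e^*)y$, we may
assume that $e^*y=0$. The idempotent $v\otimes y$ is orthogonal to $e$. It kills $K'$ and has image in $K''$, so it
preserves $\cK$. After adding it to $e$, we have $v_0\in eV$.

In the linear case, apply this step alternately to the vectors of a basis of $V$ and, symmetrically, to the vectors of a
basis of $W$. The resulting vectors $v$ and $y$ form dual bases. Each member of $\cK$ is stable under all the projections
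$v\otimes y$, so it is spanned by basis vectors.

In the form case we keep $e$ self--adjoint. There are three possibilities.
\begin{itemize}
\item[(a)] $K'^\perp\subset K'$. Then $y$ is isotropic and lies in $K'$. We replace $v$ by $v-\frac12\la v,v\ra y$.
\item[(b)] $K''\subset K'^\perp$ and $v$ is isotropic. We replace $y$ by $y-\frac12\la y,y\ra v$.
\item[(c)] $K''\subset K'^\perp$ and $v$ is not isotropic. Then $K''=K'^\perp$, and we take $y=v/\la v,v\ra$.
\end{itemize}
In cases (a) and (b), the vectors $v$ and $y$ now form a hyperbolic pair. We add to $e$ both $v\otimes y$ and its adjoint,
which preserves $\cK^\perp=\cK$. In case (c), we add the self--adjoint idempotent $v\otimes y$. In all cases $v_0\in eV$
afterwards. We obtain a basis consisting of mutually orthogonal hyperbolic pairs and non--isotropic vectors, such that each
member of $\cK$ is spanned by basis vectors. The non--isotropic vectors all belong to the unique gap with $K''=K'^\perp$. As
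$k$ is algebraically closed, we can replace them, two at a time, by hyperbolic pairs, leaving at most one.
\end{pf}

\begin{theorem}\label{T3}
The ind--variety $G'/H$ is proper if and only if $H$ is a splitting parabolic subgroup of $G'$. In that case $G'/H$ is
isomorphic to one of the ind--varieties of generalized flags of {\rm\cite{DP1}}, or, for $G'=SO(\infty)$, to a connected
component of one of them.
\end{theorem}

\begin{pf}
If $H$ is a splitting parabolic subgroup, we may compute with an admissible basis compatible with its generalized flag. Then
all $G'_n/H_n$ are flag varieties, so $G'/H$ is proper. The last assertion follows from Theorem \ref{T1} and the comparison
with \cite{DP1} in Section \ref{S2}.

Conversely, assume that $G'/H$ is proper. Let $\cK$, $\bF$ and $P$ be as in Section \ref{S4}. By Proposition \ref{P6}, all
subspaces $F_\gamma$ and $D_\gamma$ are closed, so $\cF=\cK$ and $\cD=\cK^\perp$. By the same proposition, the union of any
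subchain of $\cK$ or of $\cK^\perp$ is closed, and hence belongs to the chain. The same is true for intersections. So
Proposition \ref{P7} applies and gives an admissible basis $E'$. The members of the gaps of $\cK$ form a generalized flag
compatible with $E'$, isotropic in the form case, whose stabilizer in $G$ is $P$. Thus $P'=P\cap G'$ is a splitting parabolic
subgroup of $G'$ containing $H$.

The fibre $P'/H$ is closed in $G'/H$, hence proper, and it is affine by Theorem \ref{T2}. So it is exhausted by finite sets,
and every connected algebraic subgroup of $P'$ lies in $H$. But $P'$ is a union of parabolic subgroups of the connected
groups exhausting $G'$ with respect to $E'$, and these parabolic subgroups are connected. Therefore $H=P'$.
\end{pf}

By \cite[Proposition 9]{DP1}, an ind--variety of generalized flags compatible with an admissible basis admits a closed
immersion into the projective ind--space if and only if the generalized flag is order isomorphic to a subset of $\mathbb Z$.
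Together with Theorem \ref{T3}, this determines all closed subgroups with projective quotient. Over an uncountable field,
Theorem \ref{T3} can also be stated without reference to subgroups.

\begin{corollary}
Assume that $k$ is uncountable. Every ind--variety with a transitive action of $G'$ is isomorphic to $G'/H$ for a closed
subgroup $H$. In particular, every proper ind--variety with a transitive action of $G'$ is a connected component of an
ind--variety of generalized flags in the sense of {\rm\cite{DP1}}.
\end{corollary}

\begin{pf}
Let $G'$ act transitively on an ind--variety $X$, and let $H$ be the stabilizer of a point $x$. The orbit $G'_nx$ is open in its
closure $Y_n$ and is isomorphic to $G'_n/H_n$. The sets $G'_mx\cap Y_n$, $m\ge n$, form an increasing open cover of the variety
$Y_n$, so $Y_n\subset G'_mx$ for some $m$. Since $k$ is uncountable, an irreducible variety is not a countable union of proper
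closed subsets. Hence each term of an exhaustion of $X$ lies in some $Y_n$. The exhaustion is therefore cofinal with the sequence
$G'_n/H_n$, and $X\cong G'/H$. The second assertion follows from Theorem \ref{T3}.
\end{pf}

\end{document}
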